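# A sieve-free proof of the Kurlberg–Rudnick theorem on points of hyperelliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurlberg and Rudnick proved that the number of points on a random hyperelliptic curve of large genus over $\mathbb F_q$ fluctuates like a sum of $q$ independent trinomial variables. We give a one-page proof, with their error term and an explicit absolute constant. It uses only unique factorization, Lagrange interpolation and geometric series. The same estimate gives their Gaussian limit theorem. We also determine the exact order of the error for fixed $q$.

## 1. Introduction

Let $q$ be an odd prime power, and let $\chi$ be the quadratic character of $\mathbb F_q$, with $\chi(0)=0$. Let $\mathcal F_d$ be the set of monic squarefree polynomials of degree $d$ in $\mathbb F_q[X]$. The affine curve $Y^2=F(X)$ has $q+S(F)$ points over $\mathbb F_q$, where
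$$S(F)=\sum_{x\in\mathbb F_q}\chi(F(x)).$$
Write $\mathbb P_d$ and $\mathbb E_d$ for probability and expectation when $F$ is uniform in $\mathcal F_d$.

Let $(\xi_x)_{x\in\mathbb F_q}$ be independent random variables with
$$\mathbb P(\xi_x=0)=\frac1{q+1},\qquad \mathbb P(\xi_x=1)=\mathbb P(\xi_x=-1)=\frac{q}{2(q+1)},$$
and put $Z=\sum_x\xi_x$. We prove the main results of Kurlberg and Rudnick [KR, Theorems 1 and 2 and Proposition 7] in the following explicit form.

**Theorem 1.** *For all odd $q$, all $d\ge2$ and all integers $s$ with $|s|\le q$,*
$$\left|\frac{\mathbb P_d(S=s)}{\mathbb P(Z=s)}-1\right|\le 33\,q^{(3q-d)/2}.$$

**Theorem 2.** *For all odd $q$, all $d\ge 2$ and all $k\ge1$,*
$$\left|\mathbb E_d\big[(S/\sqrt q)^k\big]-\mathbb E\big[(Z/\sqrt q)^k\big]\right|\le 24\,q^{(3k-d)/2}.$$
*If $q$ and $d$ both tend to infinity, at any rates, then $S/\sqrt q$ converges to a standard Gaussian, in moments and in distribution.*

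### Previous proofs

Kurlberg and Rudnick obtain these bounds with unspecified absolute constants. They first count squarefree polynomials with prescribed nonzero values by a Möbius sieve. The Möbius sum is truncated, completed to an infinite sum, and evaluated by an Euler product. A second argument allows prescribed zeros. Bucur, David, Feigon and Lalín [BDFL] use those lemmas to treat the moduli space of hyperelliptic curves. Cheong, Wood and Zaman [CWZ] extend the limit law to superelliptic curves. They streamline the treatment of zeros but keep the sieve and the Euler product.

Versions of the limit law have also been proved by class field theory and a Tauberian theorem [BDF+], and by the equidistribution and motivic Euler product formalism of Bertucci and Howe [YZ].

Two related methods avoid the Möbius sum over square divisors. Bergström [Be, §4], following a suggestion of Katz, combines the factorization $f=FB^2$ with interpolation to obtain recurrences for character sums. The coefficients count the polynomials $B$ that do not vanish at the given points, and are found by inclusion–exclusion. Florea [Fl, Lemma 2.2] uses a quotient of $L$-functions to express a character sum over $\mathcal F_d$ as a difference of two double sums. Reaching Theorem 1 from either formula requires estimating these character sums uniformly in $q$ and then inverting to recover probabilities.

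### What is new

The contribution is the proof in Section 2. We extend $F\mapsto\chi(F(x))$ from squarefree polynomials to all monic polynomials so that it is *invariant under multiplication by squares*. The obvious extension $f\mapsto\chi(f(x))$ is not invariant, because the square may vanish at $x$. The invariant extension has two advantages.

1. The squarefree condition is removed by one subtraction, $N_d=W_d-qW_{d-2}$, whatever conditions are imposed at the points.
2. The trinomial law already holds among all monic polynomials. The number $1/(q+1)$ is just the limiting probability that an order of vanishing is odd.

The proof therefore needs no Möbius function, inclusion–exclusion, Euler product, character expansion or contour integral, and it treats the values $0$ and $\pm1$ together.

The ingredients have precedents. The invariant extension describes the fibres of the normalization of $Y^2=f(X)$, which are computed in [CWZ, §2]. That paper also sorts polynomials by their orders of vanishing. The factorization $f=FB^2$ is classical, and Florea's formula can be read as a character version of our subtraction. To my knowledge they have not been combined into the direct count below.

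Section 4, which is not needed for Theorems 1 and 2, shows that for fixed $q$ the true order of the error in Theorem 1 is $d^{q-1}q^{-d}$.

## 2. Proof of Theorem 1

**Proposition.** *Let $T\subseteq\mathbb F_q$ have $n$ elements, let $\varepsilon\in\{0,\pm1\}^T$, and put $p=\prod_{x\in T}\mathbb P(\xi_x=\varepsilon_x)$. For $d\ge2$,*
$$\Big|\mathbb P_d\big(\chi(F(x))=\varepsilon_x\text{ for all }x\in T\big)-p\Big|\le12\,q^{(n-d)/2}.$$

*Proof.* For monic $f$ and $x\in\mathbb F_q$, write $f=(X-x)^jg$ with $g(x)\ne0$, and define
$$\sigma_x(f)=\begin{cases}\chi(g(x))&\text{if $j$ is even,}\\ 0&\text{if $j$ is odd.}\end{cases}$$
Then $\sigma_x(fB^2)=\sigma_x(f)$ for every monic $B$, and $\sigma_x(F)=\chi(F(x))$ for squarefree $F$.

Call a monic $f$ *good* if $\sigma_x(f)=\varepsilon_x$ for all $x\in T$. Let $W_d$ be the number of good polynomials of degree $d$, and let $N_d$ be the number of these that are squarefree. The probability to be estimated is $N_d/|\mathcal F_d|$.

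**Step 1: remove the squarefree condition.** Every monic $f$ is uniquely $FB^2$ with $F,B$ monic and $F$ squarefree, and $f$ is good exactly when $F$ is. There are $q^j$ monic $B$ of degree $j$, so $W_d=N_d+qN_{d-2}+q^2N_{d-4}+\cdots$. Hence
$$N_d=W_d-qW_{d-2}\qquad(d\ge2).\tag{1}$$
The case $T=\varnothing$ gives $|\mathcal F_d|=q^d-q^{d-1}$.

**Step 2: count all good polynomials.** In this step $d\ge0$. The orders of vanishing of a good polynomial at the points of $T$ form a vector in
$$\Lambda=\{v\in\mathbb Z_{\ge0}^T:\ v_x\text{ is odd if and only if }\varepsilon_x=0\}.$$
Fix $v\in\Lambda$ and put $|v|=\sum_x v_x$. Let $W_d(v)$ count the good $f$ of degree $d$ with these orders. They are the polynomials
$$f=h\prod_{x\in T}(X-x)^{v_x},\qquad h\text{ monic of degree }d-|v|,$$
such that, for each $x\in T$, the element $h(x)\prod_{y\in T\setminus\{x\}}(x-y)^{v_y}$ is nonzero and, when $\varepsilon_x\ne0$, has character $\varepsilon_x$. So the proportion of $\mathbb F_q$ allowed for $h(x)$ is
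$$c_x=\frac{q-1}{q}\quad\text{if }\varepsilon_x=0,\qquad\qquad c_x=\frac{q-1}{2q}\quad\text{if }\varepsilon_x=\pm1.$$
Put $c=\prod_{x\in T}c_x$.

If $d-|v|\ge n$, the values on $T$ of a random monic $h$ of degree $d-|v|$ are independent and uniform. Indeed, once the higher coefficients are fixed, Lagrange interpolation matches the lowest $n$ coefficients bijectively with the $n$ values. Thus
$$W_d(v)=c\,q^{d-|v|}\qquad\text{if }|v|\le d-n.\tag{2}$$
For every other $v\in\Lambda$, both sides of (2) lie in $[0,q^{d-|v|}]$. This includes the case $|v|>d$, where $W_d(v)=0$.

The geometric series
$$\frac{q-1}{q}\sum_{j=1,3,5,\dots}q^{-j}=\frac1{q+1},\qquad\quad \frac{q-1}{2q}\sum_{j=0,2,4,\dots}q^{-j}=\frac q{2(q+1)}$$
show that $\sum_{v\in\Lambda}c\,q^{-|v|}=p$. Summing over $v\in\Lambda$ therefore gives
$$|W_d-pq^d|\ \le\sum_{\substack{v\in\Lambda\\ |v|>d-n}}q^{d-|v|}\ \le\ q^{(d+n)/2}\sum_{v\in\Lambda}q^{-|v|/2}\ \le\ 4\,q^{(d+n)/2}.\tag{3}$$
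For the last inequality, each $v_x$ has fixed parity, so the sum is at most $(1-1/q)^{-n}\le(1-1/q)^{-q}\le4$.

**Step 3: subtract.** For $d\ge2$, (1) and (3) give
$$\big|N_d-p|\mathcal F_d|\big|\le|W_d-pq^d|+q\,|W_{d-2}-pq^{d-2}|\le8\,q^{(d+n)/2}.\tag{4}$$
Divide by $|\mathcal F_d|\ge\frac23q^d$. ∎

*Proof of Theorem 1.* Take $T=\mathbb F_q$. Every $\varepsilon$ has $p\ge(q+1)^{-q}\ge e^{-1}q^{-q}$. The error in the Proposition is therefore at most $12e\,q^{(3q-d)/2}\,p$. Sum over all $\varepsilon$ with $\sum_x\varepsilon_x=s$, and note that $12e<33$. ∎

## 3. Proof of Theorem 2

Expand $S^k$ and $Z^k$ as sums over the $q^k$ tuples $(x_1,\dots,x_k)\in\mathbb F_q^k$. Fix a tuple, and let $T=\{x_1,\dots,x_k\}$ have $n\le\min(k,q)$ elements. The product $\prod_i\varepsilon_{x_i}$ equals $\pm1$ for $2^n$ of the patterns $\varepsilon\in\{0,\pm1\}^T$ and vanishes for the others. By the Proposition,
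$$\Big|\mathbb E_d\prod_{i=1}^k\chi(F(x_i))-\mathbb E\prod_{i=1}^k\xi_{x_i}\Big|\le 12\cdot2^nq^{(n-d)/2}\le24\,q^{k-d/2}.$$
Here we used $2^n\le2q^{n/2}$, which is clear for $q\ge5$ and holds for $q=3$ because then $n\le3$. Summing over the tuples and dividing by $q^{k/2}$ proves the stated bound. For fixed $k$, that bound tends to $0$ as $q,d\to\infty$.

It remains to find the limiting moments of $Z/\sqrt q$ as $q\to\infty$. The expectation $\mathbb E\prod_i\xi_{x_i}$ is $(q/(q+1))^n$ if every point occurs an even number of times in the tuple, and is $0$ otherwise. So the odd moments vanish.

For $k=2r$, the tuples consisting of $r$ distinct points, each occurring twice, number
$$(2r-1)!!\;q(q-1)\cdots(q-r+1).$$
The other contributing tuples have fewer than $r$ distinct entries, so there are $O_r(q^{r-1})$ of them. Hence $\mathbb E[(Z/\sqrt q)^{2r}]\to(2r-1)!!$.

Thus every moment of $S/\sqrt q$ tends to the corresponding moment of the standard Gaussian. By the method of moments [Bi, §30], this implies convergence in distribution to the standard Gaussian. ∎

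## 4. The exact order of the error

Let $\Delta_d$ be the maximum over $|s|\le q$ of the left side of Theorem 1. For fixed $q$, that theorem gives $\Delta_d=O_q(q^{-d/2})$. The first inequality in (3) gives more, and what it gives is optimal.

**Theorem 3.** *For each odd $q$ there are constants $a_q,b_q>0$ such that, for all sufficiently large $d$,*
$$a_q\,d^{q-1}q^{-d}\le\Delta_d\le b_q\,d^{q-1}q^{-d}.$$

Upper bounds of this kind are implicit in the exact formulas of [Be] and [Fl]. A bounded error for the count with one prescribed ramified place appears in [BDF+, Theorem 1.1].

*Proof.* For the upper bound take $T=\mathbb F_q$. At most $(j+1)^{q-1}$ vectors $v$ have $|v|=j$. The first inequality in (3) gives
$$|W_d-pq^d|\le\sum_{\substack{j\ge0\\ j>d-q}}(j+1)^{q-1}q^{d-j}=O_q\big((d+1)^{q-1}\big).$$
By the first inequality in (4), and since $p\ge(q+1)^{-q}$,
$$N_d/|\mathcal F_d|=p\,\big(1+O_q(d^{q-1}q^{-d})\big).$$
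Summing over the $\varepsilon$ with $\sum_x\varepsilon_x=s$ proves the upper bound.

For the lower bound we test the parity of $S$. Let $r(F)$ be the number of roots of $F$ in $\mathbb F_q$, so that $r(F)\equiv q-S(F)\pmod 2$. Put
$$\theta=\mathbb E\big[(-1)^{q-Z}\big]=\Big(\frac{q-1}{q+1}\Big)^q.$$
Then
$$\big|\mathbb E_d[(-1)^{r(F)}]-\theta\big|\le\sum_s\big|\mathbb P_d(S=s)-\mathbb P(Z=s)\big|\le\Delta_d.\tag{5}$$

Let $R(u)$ be the generating series, by degree, of the monic squarefree polynomials with no root in $\mathbb F_q$. Every monic squarefree polynomial is uniquely such a polynomial times a product of distinct monic linear factors. Hence
$$R(u)(1+u)^q=\sum_{d\ge0}|\mathcal F_d|u^d=\frac{1-qu^2}{1-qu},$$
and
$$\sum_{d\ge0}u^d\sum_{F\in\mathcal F_d}(-1)^{r(F)}=R(u)(1-u)^q=\frac{1-qu^2}{1-qu}\Big(\frac{1-u}{1+u}\Big)^q.$$
The only finite poles of this rational function are a simple pole at $1/q$ and a pole of order exactly $q$ at $-1$. By partial fractions, for large $d$,
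$$\sum_{F\in\mathcal F_d}(-1)^{r(F)}=\theta\,(q^d-q^{d-1})+(-1)^dQ(d),$$
where $Q$ is a polynomial of degree exactly $q-1$ that depends only on $q$. Now (5) gives $\Delta_d\ge|Q(d)|\,q^{-d}$. ∎
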